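\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{condition}{Condition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title{\bf A Short Proof of Global Uniqueness for an Inverse Stochastic
Hyperbolic Problem with Three Unknowns}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
L\"u and Zhang proved that the random force intensity and the two
initial data of a stochastic hyperbolic equation are determined by the
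normal derivative on part of the boundary together with the terminal
displacement. We give a short, self-contained proof that does not use
the pointwise weighted identity for stochastic hyperbolic operators. It
applies the finite-dimensional It\^o formula to one quadratic
functional, and Rellich's identity to the elliptic part of the equation.
\end{abstract}

\medskip
\noindent{\bf 2020 Mathematics Subject Classification}. Primary 60H15;
Secondary 35R30.

\medskip
\noindent{\bf Key Words}. Stochastic hyperbolic equation, inverse source
problem, uniqueness, Rellich identity, Carleman estimate.

\section{Introduction}

Fix $T>0$ and a bounded domain $G\subset\R^n$ whose boundary $\Gamma$ is
of class $C^2$, with outer unit normal $\nu$. We write
$Q=(0,T)\times G$ and $\Sigma=(0,T)\times\Gamma$, and we use
$(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of
$L^2(G)$. Let $B$ be a real standard Brownian motion on a complete
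filtered probability space $(\Omega,\cF,\{\cF_t\}_{t\ge0},P)$. A
subscript $\cF$ on a function space indicates adapted processes. The
energy space is
\[
H_T=L^2_\cF(\Omega;C([0,T];H^1_0(G)))\cap
L^2_\cF(\Omega;C^1([0,T];L^2(G))).
\]

Let $b=(b^{ij})$ be a symmetric matrix with entries in
$C^1(\overline G)$ such that
$|\xi|_b^2:=b\xi\cdot\xi\ge s_0|\xi|^2$ for a constant $s_0>0$, and put
$Lu=-\dv(b\nabla u)$. The equation under study is
\begin{equation}\label{system}
\begin{cases}
dz_t+Lz\,dt=(b_1z_t+b_2\cdot\nabla z+b_3z)\,dt+(b_4z+g)\,dB(t)
 &\text{in }Q,\\
z=0&\text{on }\Sigma,\\
z(0)=z_0,\quad z_t(0)=z_1&\text{in }G.
\end{cases}
\end{equation}
The random coefficients $b_1,\dots,b_4$ are given. The unknowns are
$g\in L^2_\cF(0,T;L^2(G))$ and
$(z_0,z_1)\in L^2(\Omega,\cF_0,P;H^1_0(G)\times L^2(G))$. For a subset
$\Gamma_0$ of $\Gamma$, the uniqueness question reads: {\it if
$\partial_\nu z$ vanishes on $(0,T)\times\Gamma_0$ and $z(T)$ vanishes
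in $G$, must $g$, $z_0$ and $z_1$ all vanish?}

For deterministic equations, the use of Carleman estimates in such
questions goes back to Bukhgeim and Klibanov \cite{BK}. There one cannot
recover a general source depending on both $t$ and $x$. L\"u and Zhang
\cite{LZ} discovered that a general source in the noise term can be
recovered. We refer to \cite{Lu,Yuan} and the monograph \cite{LW1} for
related inverse problems.

The proof in \cite{LZ} starts from Zhang's pointwise weighted identity
for stochastic hyperbolic operators \cite{Zhang}. It expands the
coefficients of that identity in a large parameter, and controls the
leading one by a further quoted inequality. Recent papers such as
\cite{LW2,LL} still derive their Carleman estimates from this identity,
and we know of no earlier proof of the theorem that avoids it.

In this paper we work with a single scalar process,
\[
J=a\big[\|v_t\|^2+(Sv,v)\big]-(v_t,Kv).
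\]
Here $v$ is the weighted solution, $S$ is $L$ plus a potential, $K$ is a
first order operator in $x$, and $a$ is a positive multiple of $T-t$.
When the observations vanish, $\E J$ is nondecreasing, starts from a
nonnegative value and ends at zero. This forces the solution to vanish.
The differential of $J$ takes two lines to compute, and the sign of its
drift comes from three integrations by parts in $x$. No space-time flux
has to be found and no coefficient has to be expanded. The argument also
works directly for $b\in C^1$, a $C^2$ weight and $z\in H_T$. By
contrast, the pointwise identity concerns $H^2$-valued processes and, as
applied in \cite{LZ}, involves three derivatives of $b$ and four of the
weight.

Our proof is still a Carleman argument, and what is new is only its
economy. The weight, the use of the sign of the It\^o correction, and
the use of $z(T)=0$ are due to \cite{LZ}. Up to a factor and lower order
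terms, $J$ is the integral over $G$ of the expression that is
differentiated in time in the identity of \cite{Zhang}. Splitting the
conjugated operator and treating a zero order term as a remainder is
standard in the deterministic theory; see \cite[Section 2.2]{BBE}. So is
replacing a continuous coefficient of the multiplier by a smooth one.

Section 2 states the theorem. Section 3 contains Rellich's identity and
the reduction to finite dimensions, and Section 4 gives the proof.

\section{Statement of the main result}

To a vector field $Y\in C^1(\overline G;\R^n)$ we attach the quadratic
form
\[
\cH_Y(\xi)=\sum_{i,j,k=1}^n
\big(2b^{ik}Y^j_{x_k}-Y^kb^{ij}_{x_k}\big)\xi^i\xi^j .
\]
Fix a function $d\in C^2(\overline G)$ and set
\begin{equation}\label{Xrho}
X=b\nabla d,\qquad \rho=|\nabla d|_b^2,\qquad
\Gamma_0=\{x\in\Gamma:\ X\cdot\nu>0\}.
\end{equation}
In this notation the two conditions of \cite{LZ} take the following
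form. The first originates in \cite{FYZ}.

\begin{condition}\label{cond1}
There is $\mu_0>0$ such that $\cH_X(\xi)\ge\mu_0|\xi|_b^2$ on
$\overline G\times\R^n$.
\end{condition}

\begin{condition}\label{cond2}
There are $c_0,c_1>0$ such that $\mu_0>4c_1+c_0$ and
\[
\rho<4c_1^2T^2<\frac{\mu_0\,\rho}{8c_1+c_0}\qquad\text{on }\overline G.
\]
\end{condition}

\begin{remark}
In \cite{LZ} it is also required that $d>0$, $\nabla d\ne0$,
$c_0<c_1<1$ and $\mu_0>4$. We do not need to assume these.
\end{remark}

As in \cite{LZ}, the lower order coefficients satisfy
\begin{equation}\label{coef}
b_1,b_4\in L^\infty_\cF(0,T;L^\infty(G)),\quad
b_2\in L^\infty_\cF(0,T;L^\infty(G;\R^n)),\quad
b_3\in L^\infty_\cF(0,T;L^n(G)),
\end{equation}
and $b_3$ enters only through the bound
\begin{equation}\label{sob}
\|b_3u\|\le C\|\nabla u\|\qquad
\text{for all }u\in H^1_0(G)\text{ and a.e. }(t,\omega).
\end{equation}

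\begin{remark}\label{lowdim}
For $n\ge3$, \eqref{sob} follows from \eqref{coef} by the H\"older and
Sobolev inequalities. For $n\le2$ it does not, since $b_3u$ need not
even belong to $L^2(G)$. The proof in \cite{LZ} nevertheless uses
\eqref{sob} in every dimension, when it bounds the drift in Step 3 of
the proof of Theorem 4.1 there. For $n\le2$ we therefore make this tacit
hypothesis explicit. It holds, for instance, if
$b_3\in L^\infty_\cF(0,T;L^p(G))$ for some $p>2$. Potentials in
dimensions one and two that violate \eqref{sob} are covered neither by
that proof nor by ours.
\end{remark}

We prove the following result, which is \cite[Theorem 2.1]{LZ}.

\begin{theorem}\label{main}
Assume Conditions \ref{cond1} and \ref{cond2}, and assume \eqref{coef},
read as in Remark \ref{lowdim} when $n\le2$. Let $z\in H_T$ solve
\eqref{system}. If, $P$-a.s., $\partial_\nu z=0$ on
$(0,T)\times\Gamma_0$ and $z(T)=0$ in $G$, then, $P$-a.s., $z_0=z_1=0$
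in $G$ and $g=0$ in $Q$.
\end{theorem}

\section{Some preliminaries}

Both results of this section are of a classical kind (see
\cite{Rellich,Lions}), and we include their proofs.

\begin{lemma}[Rellich's identity]\label{rellich}
Let $Y\in C^1(\overline G;\R^n)$ and $u\in H^2(G)$. Then
\begin{equation}\label{product}
2b\nabla u\cdot\nabla(Y\cdot\nabla u)
=\cH_Y(\nabla u)+Y\cdot\nabla|\nabla u|_b^2 .
\end{equation}
If moreover $u\in H^1_0(G)$, then
\begin{equation}\label{rel}
(Lu,2Y\cdot\nabla u)
=\int_G\big[\cH_Y(\nabla u)-(\dv Y)|\nabla u|_b^2\big]dx
-\int_\Gamma(Y\cdot\nu)|\nu|_b^2|\partial_\nu u|^2d\Gamma .
\end{equation}
\end{lemma}

\begin{proof}
Formula \eqref{product} is the product rule. Integrate it over $G$, and
apply the divergence theorem to its first and last terms. Since
$\nabla u=(\partial_\nu u)\nu$ on $\Gamma$, the resulting boundary
integrands are $2(Y\cdot\nu)|\nu|_b^2|\partial_\nu u|^2$ on the left and
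$(Y\cdot\nu)|\nu|_b^2|\partial_\nu u|^2$ on the right. This gives
\eqref{rel}.
\end{proof}

Take $u=d$ and $Y=X$ in \eqref{product}. Its left side is then
$2X\cdot\nabla\rho$, so Condition \ref{cond1} gives
\begin{equation}\label{convex}
X\cdot\nabla\rho=\cH_X(\nabla d)\ge\mu_0\rho .
\end{equation}

Next, let $f,h\in L^2_\cF(0,T;L^2(G))$, and let $z\in H_T$ satisfy
\begin{equation}\label{free}
dz_t+Lz\,dt=f\,dt+h\,dB(t)
\end{equation}
in the usual weak sense, that is, when tested against any element of
$H_0^1(G)$. We use standard elliptic regularity
\cite[Theorem 8.12]{GT}: if $u\in H^1_0(G)$ and $Lu\in L^2(G)$, then
$u\in H^2(G)$ and $|u|_{H^2(G)}\le C\|Lu\|$. In particular, the span
$V_k$ of the first $k$ Dirichlet eigenfunctions of $L$ lies in
$H^2(G)\cap H^1_0(G)$. Let $\Pi_k$ be the orthogonal projection of
$L^2(G)$ onto $V_k$. Testing \eqref{free} against the eigenfunctions
shows that $z^k=\Pi_kz$ solves \eqref{free} with data
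$(\Pi_kf,\Pi_kh)$. This is an It\^o equation in a finite-dimensional
space.

Every stochastic integral below has an integrand bounded by a multiple
of $\|h\|\sup_t(\|z_t\|+\|\nabla z\|)$. The square root of its quadratic
variation is therefore integrable, so the integral has mean zero.

\begin{proposition}\label{approx}
As $k\to\infty$, $z^k\to z$ in $H_T$ and
$\partial_\nu z^k\to\partial_\nu z$ in $L^2_\cF(0,T;L^2(\Gamma))$.
\end{proposition}

\begin{proof}
The $\Pi_k$ are also orthogonal projections in $H^1_0(G)$ for the inner
product $\int_Gb\nabla u\cdot\nabla w\,dx$. In both spaces they tend to
the identity, uniformly on compact sets. The first assertion follows by
dominated convergence.

Choose $Y\in C^1(\overline G;\R^n)$ with $Y=\nu$ on $\Gamma$. Put
$u=z^k-z^m$ and $\tilde f=(\Pi_k-\Pi_m)f$. It\^o's formula for
$(u_t,2Y\cdot\nabla u)$ gives
\[
\E\int_0^T(Lu,2Y\cdot\nabla u)\,dt
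=\E\int_0^T\big[(\tilde f,2Y\cdot\nabla u)-(u_t,u_t\dv Y)\big]dt
-\E(u_t,2Y\cdot\nabla u)\Big|_0^T .
\]
By \eqref{rel}, it follows that
\[
\E\int_\Sigma|\partial_\nu u|^2d\Gamma dt
\le C|u|_{H_T}^2+C\,\E\int_0^T\|\tilde f\|^2dt\longrightarrow0
\qquad(k,m\to\infty).
\]
Hence $\partial_\nu z^k$ converges. To identify the limit, let
$w(t)=\int_0^tz\,ds$. By \eqref{free}, $Lw(t)\in L^2(G)$, so
$\Pi_kw(t)\to w(t)$ in $H^2(G)$. The limit is thus the time derivative
of the ordinary trace $\partial_\nu w$, which is $\partial_\nu z$.
\end{proof}

\section{Proof of the main result}

For $\lambda\ge1$, put
\[
\theta=e^{\lambda[d(x)-c_1(T-t)^2]},\qquad a=2c_1(T-t),\qquad
q=a^2-\rho,
\]
so that $\theta_t=\lambda a\theta$ and
$\nabla\theta=\lambda\theta\nabla d$. For $z\in H_T$, write
\[
v=\theta z,\qquad
\cE(t)=\int_G\big(v_t^2+|\nabla v|_b^2+\lambda^2v^2\big)dx .
\]
The positive constants $C$ and $\delta$ below depend only on $G$, $T$,
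$b$, $d$, $\mu_0$, $c_0$ and $c_1$, and may change from line to line.

\begin{theorem}\label{carleman}
Assume Conditions \ref{cond1} and \ref{cond2}. There are $C$ and
$\lambda_0$ such that, for $\lambda\ge\lambda_0$, every solution
$z\in H_T$ of \eqref{free} with $z(T)=0$ satisfies
\begin{equation}\label{est}
\E\,\cE(0)+\E\int_0^T\big(\cE+a\|\theta h\|^2\big)dt
\le\frac C\lambda\,\E\int_0^T\|\theta f\|^2dt
+C\,\E\int_0^T\!\!\int_{\Gamma_0}\theta^2|\partial_\nu z|^2d\Gamma dt .
\end{equation}
\end{theorem}

\begin{proof}
The projection $\Pi_k$ preserves the condition $z(T)=0$. By Proposition
\ref{approx}, for fixed $\lambda$ both sides of \eqref{est} pass to the
limit as $k\to\infty$. We may therefore assume that $z$, $f$ and $h$
take values in some $V_k$. Then $v$ and $v_t$ take values in
$H^2(G)\cap H^1_0(G)$.

Since $\dv X$ is continuous on $\overline G$, the Weierstrass theorem
provides a polynomial $\psi(x)$ such that
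\begin{equation}\label{kappa}
\kappa:=\dv X+2c_1-\psi\qquad\text{satisfies}\qquad
4c_1<\kappa<4c_1+c_0\quad\text{on }\overline G.
\end{equation}
Define
\[
S=L+\lambda^2q,\qquad K=2X\cdot\nabla+\psi,\qquad
J=a\big[\|v_t\|^2+(Sv,v)\big]-(v_t,Kv).
\]

\medskip
{\bf Step 1.} We compute $dJ$. Substituting $z=\theta^{-1}v$ gives
\begin{align*}
\theta\,dz_t&=dv_t+\big(\lambda^2a^2v-2\lambda av_t+2c_1\lambda v\big)dt,\\
\theta Lz&=Lv-\lambda^2\rho v+2\lambda X\cdot\nabla v+\lambda(\dv X)v .
\end{align*}
Thus, with $N=Kv-2av_t$ and $R=\theta f-\lambda\kappa v$, equation
\eqref{free} becomes
\begin{equation}\label{veq}
dv_t+Sv\,dt=(R-\lambda N)\,dt+\theta h\,dB .
\end{equation}
The terms of $J$ are quadratic forms in the finitely many coordinates of
$(z,z_t)$, with coefficients smooth in $t$, so the ordinary It\^o
formula applies. Since $S$ is symmetric, $q_t=-4c_1a$, and $v$ is $C^1$
in time, we get
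\begin{align*}
d\big[\|v_t\|^2+(Sv,v)\big]
&=2(dv_t+Sv\,dt,v_t)+\big[\|\theta h\|^2-4c_1\lambda^2a\|v\|^2\big]dt,\\
d(v_t,Kv)&=(dv_t+Sv\,dt,Kv)+\big[(v_t,Kv_t)-(Sv,Kv)\big]dt .
\end{align*}
Using $a'=-2c_1$ and \eqref{veq}, we obtain
\begin{equation}\label{dJ}
dJ=\big[D+\lambda\|N\|^2-(R,N)+a\|\theta h\|^2\big]dt-(\theta h,N)\,dB,
\end{equation}
where
\[
D=-(v_t,Kv_t+2c_1v_t)+(Sv,Kv-2c_1v)-4c_1\lambda^2a^2\|v\|^2 .
\]

\medskip
{\bf Step 2.} We bound the drift in \eqref{dJ} from below. Integration
by parts, with \eqref{rel} for the second line, gives
\begin{align*}
-(v_t,Kv_t+2c_1v_t)&=\int_G(\kappa-4c_1)v_t^2\,dx,\\
(Lv,Kv-2c_1v)&=\int_G\big[\cH_X(\nabla v)-\kappa|\nabla v|_b^2
+v\,b\nabla\psi\cdot\nabla v\big]dx-\beta,\\
(qv,Kv-2c_1v)&=\int_G(X\cdot\nabla\rho-\kappa q)v^2\,dx,
\end{align*}
where $\beta=\int_\Gamma(X\cdot\nu)|\nu|_b^2|\partial_\nu v|^2d\Gamma$.
The integral containing $\nabla\psi$ is at most $C\cE/\lambda$ in
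absolute value. By Condition \ref{cond1}, \eqref{convex} and $q\le a^2$,
\[
D\ge\int_G\Big\{(\kappa-4c_1)v_t^2+(\mu_0-\kappa)|\nabla v|_b^2
+\big[\mu_0\rho-(\kappa+4c_1)a^2\big]\lambda^2v^2\Big\}dx
-\frac C\lambda\cE-\beta .
\]
The three coefficients are continuous and positive on $\overline Q$, by
\eqref{kappa}, Condition \ref{cond2} and $a^2\le4c_1^2T^2$. Moreover,
\[
\lambda\|N\|^2-(R,N)\ge-\frac{\|R\|^2}{4\lambda}
\ge-\frac C\lambda\big(\|\theta f\|^2+\cE\big).
\]
Finally, $\partial_\nu v=\theta\partial_\nu z$ on $\Gamma$, and
$X\cdot\nu\le0$ on $\Gamma\setminus\Gamma_0$. Hence, for large
$\lambda$,
\begin{equation}\label{drift}
D+\lambda\|N\|^2-(R,N)\ge\delta\cE-\frac C\lambda\|\theta f\|^2
-C\int_{\Gamma_0}\theta^2|\partial_\nu z|^2d\Gamma .
\end{equation}

\medskip
{\bf Step 3.} We evaluate $J$ at the two ends. Since $a(T)=0$ and
$v(T)=0$, we have $J(T)=0$. At $t=0$, the inequality
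$|X\cdot\nabla v|\le\sqrt\rho\,|\nabla v|_b$ gives
\[
J(0)\ge\int_G\Big[(a-\sqrt\rho)\big(v_t^2+|\nabla v|_b^2\big)
+aq\lambda^2v^2\Big]_{t=0}dx-\frac C\lambda\cE(0),
\]
where the last term accounts for $(v_t,\psi v)$. By Condition
\ref{cond2}, both $a-\sqrt\rho$ and $aq$ are positive on $\overline G$
at $t=0$. So $J(0)\ge\delta\cE(0)$ for large $\lambda$. Integrating
\eqref{dJ} over $[0,T]$, taking expectations and inserting
\eqref{drift}, we obtain \eqref{est}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The process $z$ solves \eqref{free} with
$f=b_1z_t+b_2\cdot\nabla z+b_3z$ and $h=b_4z+g$. We have
\[
\theta f=b_1(v_t-\lambda av)+b_2\cdot(\nabla v-\lambda v\nabla d)+b_3v .
\]
By \eqref{coef} and \eqref{sob}, $\|\theta f\|^2\le C_1\cE$ with $C_1$
independent of $\lambda$. Take $\lambda\ge\max\{\lambda_0,2CC_1\}$. Then
the first term on the right of \eqref{est} is absorbed by the left side,
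and the second is zero by assumption. Consequently, $P$-a.s.,
$\cE(0)=0$ and $z=h=0$ in $Q$. The first equality gives $z_0=z_1=0$, and
the others give $g=h-b_4z=0$.
\end{proof}

\begin{remark}
If the boundary term is kept, the same absorption yields the Carleman
estimate \cite[Theorem 4.1]{LZ}. Indeed, $g^2\le2h^2+2b_4^2z^2$, and
$\cE$ is comparable to
$\int_G\theta^2(z_t^2+|\nabla z|^2+\lambda^2z^2)dx$ uniformly in
$\lambda$.
\end{remark}

\end{document}
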